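\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F_q}
\newcommand{\Fb}{\overline{\mathbb F}_q}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\keywords{Projection theory, Kakeya problem, polynomial method, finite fields}
\subjclass[2010]{05B25 (primary), 11T06, 28A80 (secondary)}

\title[On the points missed by a finite-field projection]{On the points missed by a projection\\ in the finite-field Peres--Schlag problem}
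\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hong, Liang and Shen proved that almost every $l$-dimensional projection of a set $E\subseteq\mathbb F_q^n$ is full when $|E|\ge q^s$ with $s>l+1$. We extend this theorem to sets of every size. The points missed by a typical projection lie on an algebraic hypersurface of degree $O(q^{l+1}/|E|)$, and this order is optimal. At the critical exponent we find a sequence of sharp transitions. If $n\ge l+2$ and $|E|\ge(j+\varepsilon)q^{l+1}$, then a positive proportion of the projections miss only $O(q^{l-j-1})$ points, and the constant $j$ is best possible for each $1\le j\le l-1$. If $n=l+1$, the transitions occur at $(1-2^{-j})q^{l+1}$ for $1\le j\le l$. The proof combines a multiplicity estimate for families of parallel planes with an interpolation determinant.
\end{abstract}
\maketitle

\section{Introduction}

A basic question in projection theory asks how large a set must be for its typical projections to have no holes. Peres and Schlag \cite{PS} showed that if a Borel set in $\mathbb R^n$ has Hausdorff dimension greater than $2l$, then almost all of its $l$-dimensional projections have interior points. Chen \cite{Chen} obtained the same exponent over prime fields. Hong, Liang and Shen \cite{HLS} found that the correct exponent over finite fields is $l+1$, and they conjectured that this is also true in $\mathbb R^n$. Their conjecture is derived in \cite{PSK} from the Kakeya maximal estimate in $\mathbb R^{l+1}$.

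This paper is about the finite-field theorem. Its exponent cannot be lowered, so we ask what the holes look like at and below that exponent. We show that they are algebraic, and we bound their degree and their dimension.

\subsection{Projections over finite fields}

Let $q$ be a prime power, and let $G(n,l)$ be the set of $l$-dimensional subspaces of $\F^n$. For $V\in G(n,l)$, let $\Pi_V:\F^n\to\F^n/V^\perp\cong\F^l$ be the quotient map. The \emph{missed set} of $E\subseteq\F^n$ is
\[
Z_V(E):=(\F^n/V^\perp)\setminus\Pi_V(E),
\]
and the projection is \emph{full} if $Z_V(E)$ is empty. The following is \cite[Theorem~1.2]{HLS}.

\begin{thm}[Hong--Liang--Shen]\label{thm:HLS}
Fix $2\le l<n$ and $s>l+1$. If $E\subseteq\F^n$ and $|E|\gtrsim q^s$, then $Z_V(E)=\varnothing$ for a proportion $1-o_q(1)$ of all $V\in G(n,l)$.
\end{thm}

There are related bounds for Kakeya sets of planes \cite{EOT,KLSS}, results which make all fibres of a typical projection comparable in size \cite{DD,JKZ,Lund}, and bounds on the number of small projections \cite{Chen,LZ}. For smaller sets, a second moment computation shows that $Z_V(E)$ has at most $q^{2l}/|E|$ points on average. It gives no information on where these points lie. We describe their position with the following notion.

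\begin{defn}
Let $Z\subseteq\F^l$, and let $N\ge0$ be an integer. The \emph{degree $N$ closure} $\cl_N(Z)\subseteq\Fb^{\,l}$ is the common zero set of all polynomials over $\F$ of degree at most $N$ that vanish on $Z$.
\end{defn}

The codimension of $\cl_N(Z)$ does not depend on the affine coordinates. We have $\cl_N(\varnothing)=\varnothing$, and we put $\codim\varnothing=\infty$. Thus $\codim\cl_N(Z)\le l$ says that $Z$ is nonempty, while $\codim\cl_N(Z)=0$ says that $Z$ lies on no hypersurface of degree at most $N$.

Our main result also applies to fibres of abnormal size. For $0\le u<1$, let $Z^u_V(E)$ be the set of cosets of $V^\perp$ containing at most $u|E|q^{-l}$ points of $E$. For $u>1$, replace ``at most'' by ``at least''. Put $h(u):=u\log u-u+1$, so that $h(0)=1$ and $Z_V^0(E)=Z_V(E)$.

\begin{thm}\label{thm:main}
Let $1\le l<n$, and let $E\subseteq\F^n$ be nonempty. For all integers $0\le j\le l$ and $N\ge0$,
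\begin{equation}\label{eq:main}
\frac{|\{V\in G(n,l):\codim\cl_N(Z_V(E))\le j\}|}{|G(n,l)|}
\le\Bigl(j+\frac{l^2}{N+1}\Bigr)\frac{(q+2)\,q^l}{|E|}.
\end{equation}
The same holds for $Z^u_V(E)$, $u\ne1$, with the right-hand side divided by $h(u)$. If $j=0$ or $j=l$, then $q+2$ may be replaced by $q-1$.
\end{thm}

The case $j=l$ counts the projections which are not full, and is of the same kind as the results quoted above. Our interest is in $j<l$. The case $j=0$ already contains Theorem~\ref{thm:HLS} and extends it to every size.

\begin{cor}\label{cor:hypersurface}
Let $E\subseteq\F^n$ be nonempty, and let $0<\varepsilon<1$. For all but a proportion $\varepsilon$ of the $V\in G(n,l)$, some nonzero polynomial of degree at most
\[
\frac{l^2q^{l+1}}{\varepsilon|E|}
\]
vanishes on $Z_V(E)$.
\end{cor}

Suppose that $|E|=q^s$. If $s>l+1$, we can let $\varepsilon\to0$ and keep the degree below $1$. The polynomial is then a nonzero constant, and the projection is full. If $l<s\le l+1$, the degree is $O_{l,\varepsilon}(q^{l+1-s})$. By the Schwartz--Zippel lemma, the projection then contains almost all of \emph{every} grid whose sides are much longer than $q^{l+1-s}$, in every affine coordinate system. The second moment bound corresponds to the single grid $\F^l$.

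For fixed $l$, the trade-off between the degree, the size of $E$ and the proportion of exceptional projections is optimal in the following range.

\begin{prop}\label{prop:sharp}
Let $1\le l<n$, let $1\le d\le q/128$ be an integer, and let $q^{l+1-n}\le\alpha\le1$. There is a set $E\subseteq\F^n$ with
\[
|E|\ge 2^{-19}\,\frac{q^{l+1}}{\alpha d}
\]
such that $Z_V(E)$ contains $d$ parallel hyperplanes for a proportion at least $(1-q^{-1}-q^{-2})\alpha$ of the $V\in G(n,l)$. For these $V$, no nonzero polynomial of degree less than $d$ vanishes on $Z_V(E)$.
\end{prop}

The intermediate values of $j$ describe the critical exponent $s=l+1$. Here the second moment bound allows about $q^{l-1}$ missed points. We show that the true number loses a whole power of $q$ each time $|E|/q^{l+1}$ passes one of the values
\[
\lambda_j:=\begin{cases} j,& n\ge l+2,\\ 1-2^{-j},& n=l+1.\end{cases}
\]

\begin{thm}\label{thm:cascade}
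Let $1\le j\le l<n$ and $0<\varepsilon<1$. There are constants $c,C>0$, depending only on $l$ and $\varepsilon$, such that the following holds for $q\ge C$.
\begin{enumerate}
\item[(a)] If $E\subseteq\F^n$ and $|E|\ge(\lambda_j+\varepsilon)q^{l+1}$, then
\[
|Z_V(E)|\le Cq^{\,l-j-1}
\]
for a proportion at least $c$ of the $V\in G(n,l)$. If $j=l$, these projections can be taken to be full.
\item[(b)] Suppose that $j\le l-1$ or $n=l+1$. Then there is a set $E\subseteq\F^n$ with $|E|\ge(\lambda_j-\varepsilon)q^{l+1}$ such that
\[
|Z_V(E)|\ge cq^{\,l-j}
\]
for a proportion at least $1-2/q$ of the $V\in G(n,l)$.
\end{enumerate}
\end{thm}

For example, let $2\le l\le n-2$. Then $(l-1)q^{l+1}$ is the exact asymptotic threshold above which a positive proportion of the projections must contain all but boundedly many points.

One constant is left open. For $n\ge l+2$, we show only that the corresponding threshold for missing no point at all lies between $(l-1)q^{l+1}$ and $l\,q^{l+1}$. The larger value is the correct one if nearly empty fibres are counted as missed; see Remark~\ref{rem:last}.

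\subsection{Kakeya-type sets}

Put $m:=n-l$. As in \cite{HLS}, we regard a missed point as an affine $m$-plane in the complement of $E$. The argument of \cite{HLS} uses one such plane for each bad direction. We keep all of them.

\begin{defn}
Let $0<\alpha\le1$. For a set $\mathcal P$ of affine $m$-planes in $\F^n$ and $W\in G(n,m)$, let $\mathcal P_W\subseteq\F^n/W$ be the set of translates of $W$ in $\mathcal P$. We call $\mathcal P$ an \emph{$(\alpha,j,N)$-Kakeya family} if $\codim\cl_N(\mathcal P_W)\le j$ for at least $\alpha|G(n,m)|$ subspaces $W$.
\end{defn}

A \emph{density on $\mathcal P$} is a function $g=q^l\sum_{\pi\in\mathcal P}\nu(\pi)\mathbf 1_\pi$, where $\nu$ is a probability measure on $\mathcal P$. Its average $\EE g$ over $\F^n$ equals $1$.

\begin{thm}\label{thm:kakeya}
Put $\kappa:=l/(N+1)$ and $\theta:=(q+2)q^{-m}$. Every $(\alpha,j,N)$-Kakeya family carries a density $g$ with
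\begin{equation}\label{eq:kakeya}
\bigl(\EE g^{1+1/l}\bigr)^l\le\Gamma:=\Bigl(1+\frac{(1+\kappa)\theta}{\alpha}\Bigr)^{j}\Bigl(1+\frac{\kappa\theta}{\alpha}\Bigr)^{l-j}.
\end{equation}
In particular, the union of its planes has at least $q^n/\Gamma$ points. If $j=0$ or $j=l$, one may take $\theta=(q-1)q^{-m}$.
\end{thm}

For $j=l$, $\alpha=m=1$ and $N\to\infty$, this recovers the sharp bound $(2-1/q)^{1-n}q^n$ of Bukh and Chao \cite{BC} for Kakeya sets. In general, each dimension of $\cl_N(\mathcal P_W)$ removes one factor from the bound when $N$ is large. This is the source of the transitions in Theorem~\ref{thm:cascade}.

The proof belongs to the method of multiplicities \cite{Dvir,DKSS}. We follow \cite{KLSS} in treating planes as points over a rational function field. Passing to top-degree forms is a degeneration of the kind used by Ellenberg and Erman \cite{EE}, and our determinant is in the spirit of Bombieri and Pila \cite{BP}. Lemma~\ref{lem:frobenius} is a variant of the Waldschmidt--Skoda inequality \cite{Wald}, proved by a Frobenius argument like that of Hochster and Huneke \cite{HH}.

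\subsection*{Notation}
Throughout, $m=n-l$, $Q=q^m$, $\kappa=l/(N+1)$, and $p$ is the characteristic of $\F$. For a multi-index $a$, $|a|$ is the sum of its entries. We write $P^{(\beta)}$ for a Hasse derivative and $\mult_yP$ for the order of vanishing at $y$. The homogeneous part of highest degree of $P\ne0$ is $P^{\mathrm{top}}$. Finally,
\[
c_q:=\prod_{i\ge1}(1-q^{-i})\ge 1-q^{-1}-q^{-2},\qquad\text{so that}\qquad \frac{q-1}{c_q}\le q+2 .
\]

\subsection*{Organization}
Section~\ref{sec:kakeya} contains the proof of Theorem~\ref{thm:kakeya}. In Section~\ref{sec:projection} we deduce Theorem~\ref{thm:main}, Corollary~\ref{cor:hypersurface} and Theorem~\ref{thm:cascade}(a). The examples for Proposition~\ref{prop:sharp} and Theorem~\ref{thm:cascade}(b) are in Section~\ref{sec:examples}.

\section{Kakeya families of $m$-planes}\label{sec:kakeya}

We first study the planes in one direction, and show that a polynomial of high multiplicity on $\mathcal P_W$ has a top form of large degree in $j$ of the variables. We then combine the directions in a vanishing lemma. Finally, a determinant turns the vanishing lemma into \eqref{eq:kakeya}.

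We use the Schwartz--Zippel lemma with multiplicities \cite[Lemma~8]{DKSS}: if $S$ is a nonempty finite subset of a field and $P\neq0$ is a polynomial in $k$ variables over that field, then
\begin{equation}\label{eq:SZ}
\frac1{|S|^k}\sum_{y\in S^k}\mult_yP\le\frac{\deg P}{|S|}.
\end{equation}

The first lemma says that multiplicity spreads from a set to its closure, with a loss proportional to the degree.

\begin{lem}\label{lem:frobenius}
Let $Z\subseteq\F^l$, and suppose that a nonzero $R\in\F[z_1,\dots,z_l]$ vanishes to order at least $J$ at each point of $Z$. Then
\[
\mult_yR\ge J-\kappa\deg R\qquad\text{for all }y\in\cl_N(Z).
\]
\end{lem}

\begin{proof}
We may assume that $Z\neq\varnothing$ and $J\ge1$, so that $d:=\deg R\ge1$. Let $r$ be a large power of $q$, and let $k$ be the largest integer with $kd<(N+1)r$. Sorting the monomials of $R^k$ by their exponents modulo $r$, we write
\[
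R^k=\sum_{b\in\{0,\dots,r-1\}^l}z^bR_b^{\,r},\qquad R_b\in\F[z],\quad \deg R_b\le N .
\]
For $y\in\Fb^{\,l}$, put $v(y):=\min_b\mult_yR_b$. We claim that
\begin{equation}\label{eq:frob}
rv(y)\le k\mult_yR\le rv(y)+lr .
\end{equation}
The monomials $z^b$ and $(z-y)^b$, with $b$ in the above range, are related by an invertible matrix of constants. Taking $r$-th roots of these constants gives
\[
R^k=\sum_b(z-y)^b\widetilde R_b^{\,r},
\]
where the $\widetilde R_b$ have the same $\Fb$-span as the $R_b$. When expanded in powers of $z-y$, different summands have no monomial in common. Hence
\[
k\mult_yR=\min_b\bigl(|b|+r\mult_y\widetilde R_b\bigr),
\]
and \eqref{eq:frob} follows.

Let $v_0$ be the minimum of $v$ on $Z$. By \eqref{eq:frob}, $rv_0\ge kJ-lr$. Each Hasse derivative of $R_b$ of order less than $v_0$ has degree at most $N$ and vanishes on $Z$, so it vanishes on $\cl_N(Z)$. Therefore $v(y)\ge v_0$ for $y\in\cl_N(Z)$, and \eqref{eq:frob} gives $\mult_yR\ge J-lr/k$. As $r\to\infty$, we have $r/k\to d/(N+1)$.
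\end{proof}

Let $Z$ be a subset of an $l$-dimensional vector space over $\F$. We say that linear coordinates $z=(z',z'')\in\F^j\times\F^{l-j}$ are \emph{adapted to $Z$} if, for every $J$ and every nonzero $R\in\F[z]$ vanishing to order at least $J$ on $Z$,
\begin{equation}\label{eq:adapted}
\deg_{z'}R^{\mathrm{top}}\ge J-\kappa\deg R .
\end{equation}
Here $\deg_{z'}$ is the total degree in the variables $z'$.

\begin{lem}\label{lem:adapted}
If $\codim\cl_N(Z)\le j\le l$, then a proportion at least $c_q$ of all linear coordinate systems are adapted to $Z$. If $j=0$ or $j=l$, all of them are.
\end{lem}

\begin{proof}
Put $e:=l-j$, and let $Y$ be an irreducible component of $\cl_N(Z)$ of dimension at least $e$. Let $\widehat Y$ be the Zariski closure of $\{(\lambda y,\lambda):y\in Y,\ \lambda\in\Fb^{\,*}\}$. This is an irreducible cone of dimension at least $e+1$. The set $\{z:(z,0)\in\widehat Y\}$ contains $0$, so it has an irreducible component $X$ of dimension at least $e$.

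Let $R$ be as in \eqref{eq:adapted}, and put $\mu:=J-\kappa\deg R$. By Lemma~\ref{lem:frobenius}, the homogenization $z_0^{\deg R}R(z/z_0)$ has multiplicity at least $\mu$ at each point $(\lambda y,\lambda)$ above. This is a closed condition, so it holds on all of $\widehat Y$. Restricting to $z_0=0$, we see that $R^{\mathrm{top}}$ has multiplicity at least $\mu$ at each point of $X$.

Suppose that the $e$ coordinates $z''$ are algebraically independent as functions on $X$. Then there is a point $(y',y'')\in X$ for which $R^{\mathrm{top}}(z',y'')$ is a nonzero polynomial in $z'$. It has multiplicity at least $\mu$ at $y'$, so its degree is at least $\mu$. Hence the coordinates are adapted. The independence is automatic if $j=l$. It is also automatic if $j=0$, since then $X$ is the whole space.

In general, choose $e$ linear forms over $\F$ independently and uniformly. Suppose that the first $i-1$ are algebraically independent on $X$. The $\Fb$-linear forms whose restrictions to $X$ are algebraic over them make up a subspace. Its codimension is at least $e-i+1$, since the linear forms generate the function field of $X$. Such a subspace contains at most $q^{l-(e-i+1)}$ forms defined over $\F$. So all $e$ forms are algebraically independent with probability at least $\prod_{i=1}^e(1-q^{-i})\ge c_q$. Conditioning on linear independence can only increase this probability.
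\end{proof}

Now write the points of $\F^n$ as $(x,t)\in\F^l\times\F^m$. A \emph{graph plane} is a plane
\[
\{(At+z,t):t\in\F^m\},\qquad A\in\F^{l\times m},\quad z\in\F^l .
\]
Let $T=(T_1,\dots,T_m)$ be indeterminates, and put $\KK:=\F(T)$. We identify the above plane with the point $AT+z\in\KK^l$. The points $AT$ form a grid $S^l$, where $S\subset\KK$ is the set of the $Q$ linear forms in $T$. We split $x=(x',x'')$, $A=(A',A'')$ and exponents $a=(a',a'')$ in the same way as $z$.

\begin{lem}\label{lem:vanishing}
Let $\mathcal A\subseteq\F^{l\times m}$ have $\alpha'Q^l$ elements. For each $A\in\mathcal A$, let $Z_A\subseteq\F^l$ be a set to which the standard coordinates are adapted. Suppose that a nonzero $P\in\KK[x]$ vanishes to order at least $J$ at $AT+z$ for all $A\in\mathcal A$ and $z\in Z_A$. Then $P$ contains a monomial $x^a$ with
\[
|a'|+\kappa|a|\ge\alpha'QJ .
\]
\end{lem}

\begin{proof}
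Clearing denominators, we may assume that $P\in\F[x,T]$. Let $d$ be its total degree in $(x,T)$, and let $P_*$ be its homogeneous part of degree $d$.

Regard $P_*$ as a polynomial in $x'$, and choose one of its terms $c(x'')\,x'^{\,a'}$ with $|a'|$ maximal, where $0\neq c\in\KK[x'']$. Let $x''^{\,a''}$ be a monomial of maximal degree in $c$. Then $x^a$ occurs in $P_*$, and hence in $P$. We show that it has the required property.

For each $A''$, expand
\[
P_*(x',A''T+z'',T)=\sum_\gamma z''^{\,\gamma}P_\gamma(x'),\qquad P_\gamma\in\KK[x'] .
\]
Fix $\gamma=\gamma(A'')$ with $P_\gamma\ne0$ and $|\gamma|$ minimal. Then $|\gamma|\le\mult_{A''T}c$ and $\deg P_\gamma\le|a'|$. For $A=(A',A'')$, put
\[
b(A):=\mult_{A'T}P_\gamma,\qquad k(A):=b(A)+|\gamma| .
\]
Apply \eqref{eq:SZ} to $c$, and to $P_\gamma$ for each fixed $A''$. Averaging over all $A\in\F^{l\times m}$, we obtain
\begin{equation}\label{eq:averages}
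\EE_A\,b(A)\le\frac{|a'|}{Q},\qquad \EE_A\,k(A)\le\frac{|a|}{Q}.
\end{equation}

Now fix $A\in\mathcal A$, and put $k=k(A)$. Let $H$ be the part of $P_*(AT+z,T)$ which is homogeneous of degree $k$ in $z$. By the definition of $k$, we have $H\neq0$. Every monomial of $H$ has degree at least $|\gamma|$ in $z''$, so $\deg_{z'}H\le b(A)$.

On the other hand, write
\[
P(AT+z,T)=\sum_\iota T^\iota R_\iota(z),\qquad R_\iota\in\F[z],\quad\deg R_\iota\le d-|\iota| .
\]
By hypothesis, each $R_\iota$ vanishes to order at least $J$ on $Z_A$. The substitution $x=AT+z$ is homogeneous, so for $|\iota|=d-k$ the coefficient of $T^\iota$ in $H$ is the degree $k$ part of $R_\iota$. At least one of these coefficients is nonzero. For that $\iota$, we have $\deg R_\iota=k$ and $\deg_{z'}R_\iota^{\mathrm{top}}\le b(A)$. Hence \eqref{eq:adapted} gives
\[
b(A)+\kappa\,k(A)\ge J\qquad(A\in\mathcal A).
\]
The left-hand side is nonnegative for all $A$. Averaging and using \eqref{eq:averages} proves the lemma.
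\end{proof}

The last lemma converts any such vanishing statement into a bound for a density.

\begin{lem}\label{lem:determinant}
Let $\mathcal P$ be a nonempty set of graph planes, and let $\sigma\in[0,\infty)^l$. Suppose that, for every integer $J\ge1$, each nonzero $P\in\KK[x]$ vanishing to order at least $J$ on $\mathcal P$ contains a monomial $x^a$ with $\sigma\cdot a\ge J$. Then $\mathcal P$ carries a density $g$ with
\[
\bigl(\EE g^{1+1/l}\bigr)^l\le\prod_{i=1}^l\bigl(1+(q-1)\sigma_i\bigr).
\]
\end{lem}

\begin{proof}
Put $w_i:=1+(q-1)\sigma_i$. For large $D$, let
\[
\Lambda:=\{a\in\mathbb Z_{\ge0}^l:w\cdot a\le D\},\qquad M:=|\Lambda|,\qquad U:=\sum_{a\in\Lambda}|a| .
\]
Let $\mathcal V$ be the $\KK$-span of the monomials $x^a$, $a\in\Lambda$. The functionals $P\mapsto P^{(\beta)}(\pi)$, with $\pi\in\mathcal P$ and $\beta\in\mathbb Z_{\ge0}^l$, span the dual of $\mathcal V$. Select a basis from them greedily, in order of increasing $|\beta|$. Let $\mathcal R$ be the set of the $M$ selected pairs $(\pi,\beta)$, and put $B:=\sum_{\mathcal R}|\beta|$.

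The number of selected pairs with $|\beta|\ge J$ is the dimension of the space of $P\in\mathcal V$ vanishing to order at least $J$ on $\mathcal P$. By hypothesis, such a $P$ is determined by its coefficients at the monomials with $\sigma\cdot a\ge J$. So this dimension is at most $|\{a\in\Lambda:\sigma\cdot a\ge J\}|$. Summing over $J\ge1$ gives $B\le\sum_{a\in\Lambda}\sigma\cdot a$, and therefore
\begin{equation}\label{eq:UB}
U+(q-1)B\le\sum_{a\in\Lambda}w\cdot a .
\end{equation}

Write $\pi(T)=AT+z$, and consider
\[
\Delta(T):=\det\Bigl(\tbinom a\beta\,\pi(T)^{a-\beta}\Bigr)_{(\pi,\beta)\in\mathcal R,\ a\in\Lambda}.
\]
This is a nonzero polynomial in $\F[T]$ of degree at most $U-B$. We bound its multiplicities from below.

For $(x,t)\in\F^n$, let $r(x,t)$ be the number of pairs $(\pi,\beta)\in\mathcal R$ with $(x,t)\in\pi$. Let $\phi(r)$ be the least possible value of $\sum|\gamma|$ over $r$ distinct multi-indices $\gamma\in\mathbb Z_{\ge0}^l$. Fix $t\in\F^m$. If $\pi$ passes through $(x,t)$, then $\pi(T)=x+A(T-t)$, and by Taylor's formula the row indexed by $(\pi,\beta)$ equals
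\[
\sum_{\gamma\ge\beta}\tbinom\gamma\beta\bigl(A(T-t)\bigr)^{\gamma-\beta}\rho_{x,\gamma},
\qquad \rho_{x,\gamma}:=\Bigl(\tbinom a\gamma x^{a-\gamma}\Bigr)_{a\in\Lambda}.
\]
The vectors $\rho_{x,\gamma}$ do not depend on $T$ or on $\pi$. Expand $\Delta$ by multilinearity. In a nonzero term, the $r(x,t)$ rows attached to the same $x$ must use distinct indices $\gamma$. Hence
\[
\mult_t\Delta\ge\sum_{x\in\F^l}\phi\bigl(r(x,t)\bigr)-B .
\]
By \eqref{eq:SZ}, the average of $\mult_t\Delta$ over $t\in\F^m$ is at most $(U-B)/q$. With \eqref{eq:UB}, this yields
\begin{equation}\label{eq:key}
q\,\EE_t\sum_{x\in\F^l}\phi\bigl(r(x,t)\bigr)\le\sum_{a\in\Lambda}w\cdot a .
\end{equation}

Put $C_l:=\frac{l}{l+1}(l!)^{1/l}$. Among subsets of $[0,\infty)^l$ of volume $r$, the integral of $y_1+\dots+y_l$ is smallest on a simplex, where it equals $C_lr^{1+1/l}$. Applying this to a union of unit cubes gives
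\[
\phi(r)\ge C_lr^{1+1/l}-lr/2 .
\]
As $D\to\infty$, we have $M\sim D^l/(l!\,w_1\cdots w_l)$ and
\[
\sum_{a\in\Lambda}w\cdot a\sim\frac{l}{l+1}MD\sim C_l(w_1\cdots w_l)^{1/l}M^{1+1/l}.
\]
The function $g_D:=q^lr/M$ is a density on $\mathcal P$, and
\[
q\,\EE_t\sum_xr(x,t)^{1+1/l}=M^{1+1/l}\,\EE g_D^{1+1/l}.
\]
Since $\sum_xr(x,t)=M$, dividing \eqref{eq:key} by $C_lM^{1+1/l}$ gives
\[
\EE g_D^{1+1/l}\le(w_1\cdots w_l)^{1/l}+o(1).
\]
The densities on $\mathcal P$ form a compact set, so we may take $g$ to be a limit point of the $g_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kakeya}]
Choose linear coordinates $(x,t)$ on $\F^n$ uniformly at random. A given $W\in G(n,m)$ is a graph $\{x=At\}$ with probability $Q^l/|G(n,m)|$. On this event, $z=x-At$ is a linear coordinate system on $\F^n/W$. It is uniformly distributed, because the distribution of $(x,t)$ is invariant under invertible linear changes of $x$.

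By Lemma~\ref{lem:adapted}, the expected number of $W$ which are graphs, have $\codim\cl_N(\mathcal P_W)\le j$, and for which $z$ is adapted to $\mathcal P_W$, is at least $c_q\alpha Q^l$. Fix coordinates in which this number is $\alpha'Q^l$ with $\alpha'\ge c_q\alpha$. If $j=0$ or $j=l$, we may take $\alpha'\ge\alpha$.

By Lemma~\ref{lem:vanishing}, the planes of $\mathcal P$ in these directions satisfy the hypothesis of Lemma~\ref{lem:determinant} with
\[
\sigma_i=\frac{1+\kappa}{\alpha'Q}\quad(i\le j),\qquad\sigma_i=\frac{\kappa}{\alpha'Q}\quad(i>j).
\]
Since $(q-1)/(\alpha'Q)\le\theta/\alpha$, we obtain \eqref{eq:kakeya}. Finally, $g$ is supported on the union $K$ of the planes. H\"older's inequality gives
\[
1=(\EE g)^{l+1}\le\bigl(\EE g^{1+1/l}\bigr)^l\,|K|q^{-n},
\]
so $|K|\ge q^n/\Gamma$.
\end{proof}

\section{The missed set of a projection}\label{sec:projection}

We now apply Theorem~\ref{thm:kakeya} to the family of all abnormal fibres in the exceptional directions.

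\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $u\ge0$ with $u\ne1$. Let $\alpha$ be the proportion of $V$ with $\codim\cl_N(Z^u_V(E))\le j$, and assume that $\alpha>0$. The map $V\mapsto V^\perp$ is a bijection from $G(n,l)$ to $G(n,m)$. So the cosets in the sets $Z^u_V(E)$ form an $(\alpha,j,N)$-Kakeya family. Let $g$ be the density given by Theorem~\ref{thm:kakeya}, and let $\nu$ be the corresponding measure.

Since $\EE g=1$, Jensen's inequality for the probability density $g$ gives
\[
\EE\,h(g)=\EE\,g\log g\le l\log\EE g^{1+1/l}\le\log\Gamma\le\frac{(j+l\kappa)\theta}{\alpha}.
\]
The average of $g$ over $E$ is
\[
\bar g=\sum_\pi\nu(\pi)\,\frac{|E\cap\pi|}{|E|q^{-l}} .
\]
It is at most $u$ if $u<1$, and at least $u$ if $u>1$. The function $h$ is convex and nonnegative, with its minimum at $1$. Hence
\[
\EE\,h(g)\ge|E|q^{-n}h(\bar g)\ge|E|q^{-n}h(u).
\]
Combining the two estimates gives
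\[
\alpha\le\frac{(j+l\kappa)\,\theta q^n}{|E|\,h(u)} .
\]
Here $l\kappa=l^2/(N+1)$ and $\theta q^n=(q+2)q^l$. If $j=0$ or $j=l$, we may take $\theta q^n=(q-1)q^l$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hypersurface}]
Apply Theorem~\ref{thm:main} with $j=0$ and $N=\lfloor l^2q^{l+1}/(\varepsilon|E|)\rfloor$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cascade}(a)]
Let $N\ge1$, and let $\alpha$ be the proportion of $V$ for which $\codim\cl_N(Z_V(E))\le j$. We may assume that $\alpha>0$. If $n\ge l+2$, then \eqref{eq:main} gives
\[
\alpha\le\frac{j+l^2/(N+1)}{j+\varepsilon}\Bigl(1+\frac2q\Bigr).
\]
If $n=l+1$, the complement of $E$ contains an $(\alpha,j,N)$-Kakeya family of lines. Theorem~\ref{thm:kakeya}, with $\theta=1+2/q$, then gives
\[
2^{-j}-\varepsilon\ge\Bigl(1+\frac{(1+\kappa)\theta}{\alpha}\Bigr)^{-j}\Bigl(1+\frac{\kappa\theta}{\alpha}\Bigr)^{j-l}.
\]
The right-hand side tends to $2^{-j}$ as $\alpha\to1$ and $N,q\to\infty$. In both cases we can therefore fix $N$ and $c>0$, depending only on $l$ and $\varepsilon$, so that $\alpha\le1-c$ for all large $q$.

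For the remaining $V$, the set $\cl_N(Z_V(E))$ is empty or has dimension at most $l-j-1$. In particular, it is empty if $j=l$. By the B\'ezout inequality \cite{Heintz}, the degrees of its irreducible components sum to at most $N^l$. An affine algebraic set over $\F$ of dimension $k$, whose components have total degree $\delta$, has at most $\delta q^k$ rational points \cite[Lemma~2.1]{CM}. Hence $|Z_V(E)|\le N^lq^{l-j-1}$.
\end{proof}

\section{Threshold examples}\label{sec:examples}

In this section we consider only those $V$ for which $V^\perp$ is a graph $\{x=At\}$. They make up a proportion at least $c_q\ge1-2/q$ of $G(n,l)$. For such $V$, a point $z\in\F^l$ is missed exactly when the plane $x=At+z$ is disjoint from $E$.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $y\in\F$, let $\|y\|$ be the distance from $\Tr(y)/p$ to $\mathbb Z$, where $\Tr:\F\to\mathbb F_p$ is the trace. At least $q/16$ elements satisfy $\|y\|<1/16$, and at least $q/3$ satisfy $\|y\|\ge1/4$.

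We first note that, for $k\ge0$ and real $1\le L\le q^k$, there are sets $B,U\subseteq\F^k$ with
\begin{equation}\label{eq:bohr}
|B|\ge L,\qquad|U|\ge\frac{q^k}{64L},\qquad\|b\cdot v\|\le\frac1{32}\quad(b\in B,\ v\in U).
\end{equation}
This is trivial for $k=0$. Otherwise, take $\mathbb F_p$-bases $e_1,\dots,e_f$ and $e_1^*,\dots,e_f^*$ of $\F^k$ which are dual for the pairing $\Tr(b\cdot v)$. Choose $0\le i<f$ with $p^i\le L\le p^{i+1}$, and put $H:=\lceil L/p^i\rceil\le 2L/p^i$. Then \eqref{eq:bohr} holds for
\begin{align*}
B&=\operatorname{span}_{\mathbb F_p}(e_1,\dots,e_i)+\{re_{i+1}:0\le r<H\},\\
U&=\operatorname{span}_{\mathbb F_p}(e^*_{i+2},\dots,e^*_f)+\{re^*_{i+1}:0\le r\le p/(32H)\},
\end{align*}
where $r$ runs over integers.

Let $(B_0,U_0)$ satisfy \eqref{eq:bohr} with $(k,L)=(1,d)$, and let $(B_1,U_1)$ satisfy it with $(k,L)=(m-1,\alpha q^{m-1})$. Since $d\le q/128$, the set $U_0$ has at least $q/(128d)$ nonzero elements. By averaging, there is $b_*\in\F$ such that
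\[
U_0':=\{v\in U_0:\|b_*v\|\ge1/4\}
\]
has at least $q/(384d)$ elements. Define
\[
E:=\Bigl\{(x,t):t_1\ne0,\ \ \frac1{t_1}\in U_0',\ \ \frac{(t_2,\dots,t_m)}{t_1}\in U_1,\ \ \Bigl\|\frac{x_1}{t_1}\Bigr\|<\frac1{16}\Bigr\}.
\]
Then $|E|\ge q^l|U_0'||U_1|/16\ge2^{-19}q^{l+1}/(\alpha d)$.

Suppose that the first row of $A$ is $(a,b)$ with $a\in\F$ and $b\in B_1$. This holds for a proportion at least $\alpha$ of all $A$. Put $z_*=0$ if $\|a\|\ge1/8$, and $z_*=b_*$ otherwise. Then $\|a+z_*v\|\ge1/8$ for every $v\in U_0'$.

Let $z_1\in z_*+B_0$, and suppose that $(x,t)\in E$ lies on the plane $x=At+z$. With $v=1/t_1$ and $v_1=(t_2,\dots,t_m)/t_1$, we have
\[
\Bigl\|\frac{x_1}{t_1}\Bigr\|=\|a+b\cdot v_1+z_1v\|\ge\frac18-\frac1{32}-\frac1{32}=\frac1{16},
\]
a contradiction. So the missed set contains $(z_*+B_0)\times\F^{l-1}$, a union of at least $d$ parallel hyperplanes. This set contains a translate of a grid $S_0^l$ with $|S_0|=d$, so the last assertion follows from \eqref{eq:SZ}.
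\end{proof}

For $n=l+1$, the next proof uses the quadratic Kakeya construction of \cite{SS} in $j$ coordinates. For $n\ge l+2$, it uses $j$ elliptic paraboloids. A tangent plane meets such a paraboloid in one point, and we remove these points at small cost by means of a spare coordinate. The set which does this is a dense version of the universal sets of \cite{ABS}; sets of that kind are also used in \cite{KLSS}.

\begin{proof}[Proof of Theorem~\ref{thm:cascade}(b)]
First let $n=l+1$. For $t\in\F$, put $I_t:=\{a^2+at:a\in\F\}$. The elements $a$ and $-t-a$ give the same value, so $|I_t|\le(q+1)/2$ when $t\neq0$. Let $E$ be the complement of
\[
\{(x,t):x_1,\dots,x_j\in I_t\}.
\]
Then $|E|\ge(1-2^{-j}-O_l(1/q))q^{l+1}$. The line $x=At+z$ misses $E$ whenever $z_i=A_i^2$ for all $i\le j$. This gives $q^{l-j}$ missed points.

Now let $n\ge l+2$ and $j\le l-1$. We construct $E$ inside the subspace $t_3=\dots=t_m=0$. A graph plane meets this subspace in a graph over $(t_1,t_2)$, so we may assume that $m=2$. Identify $t$ with an element of $\mathbb F_{q^2}$, and put
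\[
E_i:=\{(x,t):x_i=t^{q+1}\},\qquad1\le i\le j .
\]
Then $|E_i|=q^{l+1}$, and $|E_i\cap E_{i'}|=q^l$ for $i\ne i'$. The $i$-th row of $A$ is the linear form $t\mapsto t\tau_i^q+t^q\tau_i$ for a unique $\tau_i\in\mathbb F_{q^2}$. Choose
\begin{equation}\label{eq:tangent}
z_i=-\tau_i^{q+1},\qquad1\le i\le j .
\end{equation}
On the plane $x=At+z$ we then have $x_i=t^{q+1}-(t-\tau_i)^{q+1}$. So this plane meets $E_i$ only at the point with $t=\tau_i$.

Put $\eta:=\varepsilon/(4j)$. We claim that, for large $q$, there is a set $R\subseteq\F$ with $|R|\le2\eta q$ such that
\begin{equation}\label{eq:universal}
|\{\zeta\in\F:\zeta+y_1,\dots,\zeta+y_j\in R\}|\ge\tfrac12\eta^jq\qquad\text{for all }y\in\F^j .
\end{equation}
Include each element of $\F$ in $R$ independently with probability $\eta$. For fixed $y$, the count in \eqref{eq:universal} has mean at least $\eta^jq$. It changes by at most $j$ when one element is added to or removed from $R$. By the bounded differences inequality \cite{McD}, it is less than $\eta^jq/2$ with probability at most $\exp(-\eta^{2j}q/(2j^2))$. There are only $q^j$ vectors $y$, and $|R|\le2\eta q$ with probability at least $1/2$. This proves the claim.

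Define
\[
E:=(E_1\cup\dots\cup E_j)\setminus\{(x,t):x_l\in R\}.
\]
The sets $E_i$ do not involve $x_l$, because $j\le l-1$. Hence, for large $q$,
\[
|E|\ge(1-2\eta)(jq^{l+1}-j^2q^l)\ge(j-\varepsilon)q^{l+1}.
\]
Let $A_l$ be the last row of $A$. The plane $x=At+z$ misses $E$ if \eqref{eq:tangent} holds and $z_l+A_l\tau_i\in R$ for every $i\le j$. By \eqref{eq:universal}, there are at least $\eta^jq/2$ choices of $z_l$, and $z_{j+1},\dots,z_{l-1}$ are arbitrary. So at least $\frac12\eta^jq^{l-j}$ points are missed.
\end{proof}

\begin{rem}\label{rem:last}
Let $n\ge l+2$, and take $j=l$ and $E=E_1\cup\dots\cup E_l$ in the last construction. Then $|E|=(l-o_q(1))q^{l+1}$, and the average fibre has about $lq$ points. For a proportion at least $1-2/q$ of the $V$, the fibre given by \eqref{eq:tangent} has at most $l$ points. So Theorem~\ref{thm:main} with $j=l$, $u=2/q$ and $N\to\infty$ is asymptotically sharp. No coordinate is left with which to empty this fibre, and this is why Theorem~\ref{thm:cascade}(b) omits the case $j=l$, $n\ge l+2$.
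\end{rem}

\begin{rem}
The hypersurface in Corollary~\ref{cor:hypersurface} cannot be replaced by a union of few hyperplanes. Let $q$ be odd, and let
\[
E=\{y\in\F^3:y\cdot y-1\text{ is a nonsquare}\},
\]
which has about $q^3/2$ points. Suppose that $v\cdot v$ is a nonzero square, as it is for about half of the directions $v$. If $z\cdot v=0$ and $z\cdot z=1$, then $y\cdot y-1=t^2(v\cdot v)$ on the line $y=z+tv$. So the projection along $v$ misses every point of a nondegenerate conic.
\end{rem}

\end{document}
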